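# EXACT ADAPTIVE RATES FOR VARIANCE FUNCTION ESTIMATION UNDER WEAK MOMENT CONDITIONS

Claude

*Autonomous unpublished manuscript*

We study adaptive estimation of the variance function in heteroscedastic nonparametric regression under mean integrated squared error. A single estimator attains the minimax rate, with no logarithmic loss, on all the spatially inhomogeneous classes treated by Cai and Wang (2008). It needs no upper bound on the smoothness and only $q>2$ moments of the errors. Heavy tails add the term $n^{-(2-4/q)}$, which is unavoidable and does not depend on the smoothness. We also remove the restrictions on the size of the irregular sets, find the optimal adaptive rate, and characterize when it equals the minimax rate. When it does not, adaptation costs a power of $n$.

**1. Introduction.** The variance function of a regression model governs the width of confidence bands and the weights of efficient estimators of the mean. Classical estimators smooth squared differences [Müller and Stadtmüller (1987)] or squared residuals [Hall and Carroll (1989)]. We consider the model
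$$y_i=f(x_i)+V^{1/2}(x_i)z_i,\qquad x_i=i/n,\quad i=1,\dots,n,\tag{1}$$
where the $z_i$ are independent and identically distributed with mean zero and variance one. The risk is the mean integrated squared error (MISE) $E\|\widehat V-V\|_2^2$. Wang, Brown, Cai and Levine (2008) proved that the minimax rate is $\max\{n^{-4\alpha},n^{-2\beta/(1+2\beta)}\}$ when $f$ and $V$ have smoothness $\alpha$ and $\beta$.

For unknown smoothness, Cai and Wang (2008, Theorem 1) constructed a wavelet estimator with MISE of order
$$\max\{n^{-4\alpha},(\log n/n)^{2\beta/(1+2\beta)}\}.\tag{2}$$
Their classes allow both functions to be irregular on sufficiently small sets. They require that $z_1^2$ have an exponential moment and that $\beta$ not exceed the order of the wavelet. Their proof also uses a positive lower bound on $V$. Block thresholding removes such logarithms in Gaussian regression [Cai (1999)], but they note that it is hard to analyze in model (1).

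Related work includes model selection for replicated Gaussian data, again with a logarithmic loss [Gendre (2008)], and minimax rates under random design [Shen, Gao, Witten and Han (2020)]. Durastanti and Shevchenko (2026) study thresholding on the sphere with sub-Gaussian errors. Li and Neykov (2026) obtain minimax rates for regression over a known class when the noise has finite variance. For squared differences, that assumption corresponds to four moments of $z_1$. We know of no earlier sharp rate for $V$ with fewer moments.

We assume only that $E|z_1|^q$ is bounded for some unknown $q>2$, and we allow $V$ to vanish. On the classes of Cai and Wang, we show that the minimax rate is
$$\max\{n^{-4\alpha},\ n^{-2\beta/(1+2\beta)},\ n^{-(2-4/q)}\},\tag{3}$$
and that one estimator attains it for all $\alpha,\beta>0$ and $q>2$. For $q\ge4$ this is (2) without the logarithm. Four moments are not needed, however. For example, three moments suffice to estimate a Lipschitz variance function at the rate $n^{-2/3}$ when the mean is smooth. The reason is that $V$ can be estimated up to a constant factor without any effect of the tails. Only that factor requires averaging heavy-tailed variables, and the average runs over the whole sample.

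It is then natural to ask whether one estimator can be minimax on all the inhomogeneous classes, with no restriction on the irregular sets. The answer is no. We find the best rate available to an adaptive estimator and determine exactly where it falls short of the minimax rate. We do not revisit the pointwise risk, for which Cai and Wang proved (2) to be the optimal adaptive rate.

Section 2 describes the estimator. Section 3 gives the upper bounds, and Section 4 gives the lower bounds and the limits of adaptation. Section 5 contains the proofs.

**2. Procedure for variance function estimation.** The procedure first estimates the shape of $V$ and then its scale. Its ingredients have precedents. Boente, Ruiz and Zamar (2010) studied M-estimators of scale based on differences. Chen, Cheng and Peng (2009) handled heavy tails by a logarithmic transformation followed by rescaling. Penalized fitting on dyadic partitions goes back to Donoho (1997), and Akakpo (2012) showed that it can avoid logarithmic losses. The last step is a median of means [Nemirovsky and Yudin (1983)].

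2.1. *Notation.* Let $n\ge20$, and let $N=2^J$ be the largest power of two with $10N\le n$. Each cell $I_i=((i-1)/N,i/N]$ contains at least ten design points. Group the first ten into five pairs, and let $Y_{is}$ be half the squared difference of the responses in pair $s$. The variables $Y_{is}$, $1\le i\le N$, $1\le s\le5$, are independent. Write $Y_s=(Y_{is})_i$.

A vector $u\in\mathbb R^N$ is identified with the step function equal to $u_i$ on $I_i$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2[0,1]$, so $\|u\|^2=N^{-1}\sum u_i^2$. For a function $g$, put $\bar g=(g(i/N))_i$, and let $\omega_g$ be the vector of oscillations $\sup_{I_i}g-\inf_{I_i}g$.

A *dyadic partition* $\mathcal T$ divides $(0,1]$ into intervals $(k2^{-j},(k+1)2^{-j}]$ of levels $0\le j\le J$. Such partitions correspond to binary trees, so at most $4^{m-1}$ of them have $m$ members.

2.2. *Estimate of the shape.* For $y,w\ge0$ define
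$$\rho(y,w)=\int_0^w t\{1-\log(1+y/t)\}\,dt,\qquad R_s(u)=\frac1N\sum_{i=1}^N\rho(Y_{is},u_i).$$
This contrast is homogeneous and grows only logarithmically in $y$. We shall see that its expected excess is comparable to squared error, even near $V=0$. Its target is $\kappa V$, where $\kappa$ is the unique solution of
$$E\log(1+\xi/\kappa)=1,\qquad \xi=(z_1-z_2)^2/2.\tag{4}$$

Fix an integer $L\ge1$ and a dyadic interval $I$. Consider the vectors $(p(i/N))_{i/N\in I}$ with entries in $[0,L]$, where $p$ is a polynomial of degree less than $L$. Let $\mathcal N_{I,L}$ be a maximal 1-separated subset of these vectors in the unnormalized Euclidean distance. Put $\mathcal N_{\mathcal T,L}=\prod_{I\in\mathcal T}\mathcal N_{I,L}$. Define $\widehat W_L$ by minimizing
$$R_1(u)+L^4\,\#\mathcal T/N$$
over all dyadic partitions $\mathcal T$ and all $u\in\mathcal N_{\mathcal T,L}$. Let $\widehat W$ minimize $R_2$ among $\widehat W_1,\dots,\widehat W_{L_n}$, where $L_n=\lfloor\log n\rfloor$.

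2.3. *Estimate of the scale.* If $\widehat W=0$, set $\widehat V=0$. Otherwise put $U=\widehat W/\|\widehat W\|$ and
$$\widehat V=\operatorname{median}\{\langle U,Y_3\rangle,\langle U,Y_4\rangle,\langle U,Y_5\rangle\}\cdot U.\tag{5}$$
The estimator uses no information about $f$, $V$ or the error law. It is designed for the analysis of rates, and we make no claim about its numerical efficiency.

**3. Global adaptivity.** Let $\mathcal P_q(K)$ be the set of laws with mean zero, variance one and $q$th absolute moment at most $K$.

3.1. *The function classes.* Given an integer $D\ge1$, let
$$\varepsilon(g,I)=\min_{\deg p<D}\ \sup_I|g-p|.$$
Fix $M\ge1$ and an integer $v\ge1$, and put $I_{jk}=[k2^{-j},(k+v)2^{-j}]\cap[0,1]$ for $0\le k<2^j$.

DEFINITION 1. Let $0\le\alpha_1<\alpha\le D$ and $0<\gamma<1$. The class $\mathcal H(\alpha_1,\alpha,\gamma)$ consists of the measurable functions $g$ with $|g|\le M$ such that, for every $j\ge0$:

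- $\varepsilon(g,I_{jk})\le M2^{-j\alpha_1}$ for all $k$;
- $\varepsilon(g,I_{jk})\le M2^{-j\alpha}$ for all but at most $M2^{j\gamma}$ values of $k$.

Up to the values of the constants, these are the classes of Hall, Kerkyacharian and Picard (1999) used by Cai and Wang. We have made explicit the bound on $|g|$, without which no uniform risk bound is possible. For suitable $M$, the class contains any given Lipschitz ball of order $\alpha$.

For $\pi=(\alpha_1,\alpha,\gamma_f,\beta_1,\beta,\gamma_V,q)$, let $\mathcal R_n(\widetilde V,\pi)$ be the supremum of the MISE of an estimator $\widetilde V$ over
$$f\in\mathcal H(\alpha_1,\alpha,\gamma_f),\qquad 0\le V\in\mathcal H(\beta_1,\beta,\gamma_V),\qquad \operatorname{law}(z_1)\in\mathcal P_q(K).$$
Define $\nu(\pi)=\min(\nu_1,\dots,\nu_5)$, where
$$\nu_1=4\alpha,\quad \nu_2=1+4\alpha_1-\gamma_f,\quad \nu_3=\frac{2\beta}{1+2\beta},\quad \nu_4=1-\frac{\gamma_V}{1+2\beta_1},\quad \nu_5=2-\frac4q.$$
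The restrictions imposed by Cai and Wang are
$$\gamma_f\le1+4\alpha_1-4\alpha,\qquad \gamma_V\le\frac{1+2\beta_1}{1+2\beta}.\tag{6}$$
They say exactly that $\nu_2\ge\nu_1$ and $\nu_4\ge\nu_3$.

3.2. *Upper bounds.* The first result is an oracle inequality that assumes no smoothness.

THEOREM 1. *Let $q>2$, $|f|\le M$, $0\le V\le M$ and $\operatorname{law}(z_1)\in\mathcal P_q(K)$. For any $D\ge1$, put*
$$Q_n=\min_{\mathcal T}\sum_{I\in\mathcal T}\Big\{|I|\,\varepsilon(V,I)^2+\frac1N\Big\}+\|\omega_V\|^2+\|\omega_f\|_4^4+\frac{(\log n)^3}{n}.$$
*Then, for a constant $C=C(M,D,q,K)$,*
$$E\|\widehat W-\kappa V\|^2\le CQ_n,\qquad E\|\widehat V-V\|^2\le C\{Q_n+n^{-(2-4/q)}\}.$$

THEOREM 2. *For every $\pi$ with $q>2$, and all $M,D,v,K$, the estimator (5) satisfies*
$$\mathcal R_n(\widehat V,\pi)\le Cn^{-\nu(\pi)}.$$
*In particular, its MISE is at most a constant times (3) whenever (6) holds, and also over Lipschitz balls of any orders $\alpha,\beta>0$.*

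REMARK. The proof of the first inequality in Theorem 1 uses $q$ and $K$ only through a lower bound on $\kappa$. That inequality therefore holds for every fixed error law with finite variance, with a constant depending on the law. The argument relies on the errors being identically distributed, since $\kappa$ must be the same in all cells.

**4. Lower bounds and the limits of adaptation.** To make the classes rich enough, assume in this section that
$$M\ge2v+2,\qquad K\ge3^{q/2}+E|Z|^q,\qquad D\ge\max(2,\beta_1+1),\tag{7}$$
where $Z\sim N(0,1)$. The condition on $D$ is not needed when (6) holds. Call $\pi$ *exceptional* if
$$\nu_2<\min(\nu_1,\nu_3,\nu_4,\nu_5)\quad\text{and}\quad \beta_1(1-\gamma_f)>2\alpha_1.$$
No $\pi$ satisfying (6) is exceptional.

THEOREM 3. *Under (7), the following hold for all large $n$, with constants $c,C>0$.*

(i) *If $\pi$ is not exceptional, then $\inf_{\widetilde V}\mathcal R_n(\widetilde V,\pi)\ge cn^{-\nu(\pi)}$.*

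(ii) *If $\pi$ is exceptional, there is a $\pi'$ satisfying (6), with $\nu(\pi')>\nu(\pi)$, such that every estimator obeys*
$$\max\{\mathcal R_n(\widetilde V,\pi),\mathcal R_n(\widetilde V,\pi')\}\ge cn^{-\nu(\pi)}.$$

(iii) *If $\pi$ is exceptional, then $\inf_{\widetilde V}\mathcal R_n(\widetilde V,\pi)\le Cn^{-\nu(\pi)-\delta}$ for some $\delta>0$.*

Thus $\widehat V$ is minimax in rate exactly when $\pi$ is not exceptional. In particular, (3) is the minimax rate under (6). If also $\alpha\ge1/4$, the rate $n^{-2\beta/(1+2\beta)}$ is attainable if and only if
$$q\ge\frac{2+4\beta}{1+\beta}.$$

Now take any estimator that is rate optimal on the classes (6), even up to logarithmic factors. By (i) and (ii), its risk is at least $cn^{-\nu(\pi)}$ for *every* $\pi$ satisfying (7). In this sense $n^{-\nu(\pi)}$ is the optimal adaptive rate.

By (iii), adaptation costs a power of $n$ on the exceptional classes. For $\pi=(0,1,\frac12,1,2,\frac12,4)$, for instance, the adaptive rate is $n^{-1/2}$, while the proof of (iii) gives minimax risk $O(n^{-3/4})$. We do not determine the exact nonadaptive rate on the exceptional classes. The obstruction is that a short burst of oscillation in $f$ can imitate a bump in $V$. Liu and Gao (2019) found a related obstruction in density estimation with contamination.

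**5. Proofs.** Constants $c,C$ may change from line to line. Throughout,
$$\theta=\kappa\bar V,\qquad b=\omega_f^2+3\omega_V,$$
with operations on vectors taken coordinatewise.

5.1. *Preparatory results.* In Lemmas 1–4 we work under the assumptions of Theorem 1.

LEMMA 1. *There is $\kappa_0=\kappa_0(q,K)>0$ with $\kappa_0\le\kappa\le1$. For all $\sigma,w\ge0$,*
$$\frac{\kappa_0}6(w-\kappa\sigma^2)^2\le E\{\rho(\sigma^2\xi,w)-\rho(\sigma^2\xi,\kappa\sigma^2)\}\le\frac12(w-\kappa\sigma^2)^2.$$

PROOF. Since $E\xi=1$, Jensen's inequality gives $\kappa\le1$. Since $E\xi^{q/2}\le2^{q/2}K$, there is $A=A(q,K)$ with $E\min(\xi,A)\ge1/2$. By concavity,
$$1=E\log(1+\xi/\kappa)\ge(2A)^{-1}\log(1+A/\kappa).$$
Hence we may take $\kappa_0=A/(e^{2A}-1)$.

Put $T=\xi/\kappa$ and $\eta=E\{T/(1+T)\}$. The inequality $\log(1+t)\le t/\sqrt{1+t}$ and Cauchy–Schwarz give $1\le\eta\,ET$. Thus $\eta\ge\kappa$.

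The function $\psi(t)=E\log(1+tT)$ is concave, with $\psi(0)=0$, $\psi(1)=1$ and $\psi'(1)=\eta$. Therefore
$$t\le\psi(t)\le1-\eta(1-t)\qquad(0\le t\le1).$$
For $t\ge1$ we have $\psi(t)\le t$. In that range, concavity of the logarithm also gives
$$\psi(t)-1=E\log\Big\{1+(t-1)\frac T{1+T}\Big\}\ge\eta\log t\ge\eta(1-1/t).$$

Let $a=\kappa\sigma^2$. The derivative of $E\rho(\sigma^2\xi,w)$ in $w$ is $m(w)=w\{1-\psi(a/w)\}$. The preceding bounds yield
$$\eta(w-a)\le m(w)\le w-a\quad(w>a),\qquad \eta\,\frac{w(a-w)}a\le-m(w)\le a-w\quad(w<a).$$
Integrate from $a$ to $w$. For $w<a$, use $\int_w^at(a-t)\,dt=(a-w)^2(a+2w)/6$. □

The next lemma shows that the mean has only a second-order effect, as it does for squared differences.

LEMMA 2. *For all $i,s$ and $w\ge0$, with $d=w-\theta_i$,*
$$\frac{\kappa_0}6d^2-b_i|d|\le E\{\rho(Y_{is},w)-\rho(Y_{is},\theta_i)\}\le\frac12d^2+b_i|d|.$$

PROOF. Let $\sigma^2=\bar V_i$, and let $\sigma_1^2,\sigma_2^2$ be the variances at the two design points of the pair. We can write $Y_{is}=(X+\delta+X')^2$, where
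$$X=\frac{\sigma(z_1-z_2)}{\sqrt2},\qquad X'=\frac{(\sigma_1-\sigma)z_1-(\sigma_2-\sigma)z_2}{\sqrt2},$$
and $\delta$ is nonrandom with $\delta^2\le\omega_{f,i}^2$.

For $t>0$ let $\phi(x)=t\log(1+x^2/t)$. Then $|\phi'(x)|\le2|x|$ and $|\phi''|\le2$. Since $X$ is symmetric and $\phi'$ is odd, $E\phi'(X)=0$. Both $(\sigma_k-\sigma)^2$ and $\sigma|\sigma_k-\sigma|$ are at most $|\sigma_k^2-\sigma^2|\le\omega_{V,i}$. Taylor's formula therefore gives
$$|E\phi(X+\delta+X')-E\phi(X)|\le2E|XX'|+\delta^2+EX'^2\le b_i.$$
As $X^2=\sigma^2\xi$, the derivatives of $E\rho(Y_{is},\cdot)$ and $E\rho(\sigma^2\xi,\cdot)$ differ by at most $b_i$. Integrate and apply Lemma 1. □

The following bound uses the exponential argument of Barron and Cover (1991). Put $c_0=\kappa_0/16$ and $B(u)=\langle b,|u-\theta|\rangle$.

LEMMA 3. *Let $L\ge3M^2$ and $\tau=\kappa_0/(216L^2)$. Let $\mathcal U$ be a finite nonrandom indexed family in $[0,L]^N$, with penalties $\operatorname{pen}(u)\ge0$. If $\hat u$ minimizes $R_s+\operatorname{pen}$ over $\mathcal U$, then*
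$$c_0E\|\hat u-\theta\|^2\le EB(\hat u)+\min_u\Big\{\tfrac12\|u-\theta\|^2+B(u)+\operatorname{pen}(u)\Big\}+\frac{\log\Sigma}{\tau N},\tag{8}$$
*where $\Sigma=\sum_u\exp[-\tau N\{c_0\|u-\theta\|^2+\operatorname{pen}(u)\}]$. Consequently, with $C$ depending only on $\kappa_0$,*
$$E\|\hat u-\theta\|^2\le C\Big[\min_u\{\|u-\theta\|^2+\operatorname{pen}(u)\}+\|b\|^2+\frac{L^2\log_+\Sigma}N\Big].\tag{9}$$

PROOF. Fix $u$, and put
$$d_i=u_i-\theta_i,\qquad X_i=\rho(Y_{is},u_i)-\rho(Y_{is},\theta_i),\qquad G_i=1+\log(1+Y_{is}/L).$$
The function $t\log(1+y/t)$ increases in $t$. Hence $|X_i|\le L|d_i|G_i$ and $\tau|X_i|\le G_i/2$. Also $EY_{is}\le2M^2+M\le L$, so $Ee^{G_i}\le2e$.

Use $e^{-x}\le1-x+x^2e^{|x|}/2$ and $G_i^2\le3e^{G_i/2}$. Together with Lemma 2, these give
$$Ee^{-\tau X_i}\le1-\tau EX_i+9\tau^2L^2d_i^2\le\exp\{-\tau(2c_0d_i^2-b_i|d_i|)\}.$$
Define
$$H(u)=c_0\|u-\theta\|^2-B(u)-\{R_s(u)-R_s(\theta)+\operatorname{pen}(u)\}.$$
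By independence, $\sum_uEe^{\tau NH(u)}\le\Sigma$. Jensen's inequality then gives $EH(\hat u)\le\log\Sigma/(\tau N)$.

The expression in braces is smallest at $\hat u$. By Lemma 2, its expectation at $\hat u$ is thus at most the minimum in (8). This proves (8). For (9), use $B(u)\le\frac{c_0}2\|u-\theta\|^2+\|b\|^2/(2c_0)$. □

LEMMA 4. *Let $U\ge0$ be a nonrandom vector with $\|U\|=1$, and let $A$ be the median of $A_s=\langle U,Y_s\rangle$, $s=3,4,5$. Then*
$$|A-\langle U,\bar V\rangle|\le\langle b,U\rangle+\Xi,\qquad\text{where }E\Xi^2\le C(N^{-1}+N^{-\nu_5}).$$

PROOF. Since $|EY_{is}-\bar V_i|\le b_i$, the inequality holds with $\Xi$ the median of the variables $|A_s-EA_s|$.

Put $p=\min(q,4)/2\in(1,2]$. For independent centered variables, $E|\sum X_i|^p\le2\sum E|X_i|^p$ [von Bahr and Esseen (1965)]. Here $EY_{is}^p\le C$ and $\sum U_i^p\le N$. Hence $E|A_s-EA_s|^p\le a^p$, with $a=CN^{1/p-1}$.

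The event $\Xi>t$ requires two of the three independent variables to exceed $t$. Thus $P(\Xi>t)\le3(a/t)^{2p}$. Integration gives $E\Xi^2\le a^2\{1+3/(p-1)\}$. □

LEMMA 5. (i) *Let $V\in\mathcal H(\beta_1,\beta,\gamma_V)$. There is a dyadic partition $\mathcal T$ with*
$$\sum_{I\in\mathcal T}\{|I|\varepsilon(V,I)^2+1/N\}\le C(N^{-\nu_3}+N^{-\nu_4}).$$

(ii) *Let $g\in\mathcal H(\alpha_1,\alpha,\gamma)$. Then $\omega_g\le CN^{-\min(\alpha,1/2)}+\omega^*$ for a vector $\omega^*\ge0$ satisfying*
$$\|\omega^*\|_r\le CN^{-\min\{\alpha_1+(1-\gamma)/r,\ 1/2\}},\qquad r=2,4.$$

PROOF. Call a dyadic interval *bad* if the corresponding $I_{jk}$ violates the second inequality in Definition 1. The union $F_j$ of the bad intervals of level $j$ has length at most $M2^{-j(1-\gamma)}$, where $\gamma$ is the third parameter of the class.

(i) Put $j_0=\lfloor J/(1+2\beta)\rfloor$ and $j_1=\lfloor J/(1+2\beta_1)\rfloor$. Start with all intervals of level $j_0$, and repeatedly bisect every bad interval of level below $j_1$. The resulting partition satisfies
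$$\#\mathcal T\le2^{j_0}+M\sum_{j<j_1}2^{j\gamma_V}\le C(N^{1-\nu_3}+N^{1-\nu_4}).$$
Its bad members all have level $j_1$. Therefore
$$\sum_{I\in\mathcal T}|I|\varepsilon(V,I)^2\le M^22^{-2j_0\beta}+M^32^{-j_1(1+2\beta_1-\gamma_V)}\le C(N^{-\nu_3}+N^{-\nu_4}).$$

(ii) On each interval $I$ of level $j$, let $p_j$ be a best approximating polynomial for $g$, and let $\varepsilon_j=\varepsilon(g,I)$. Write
$$g=p_0+\sum_{j=1}^J(p_j-p_{j-1})+(g-p_J).$$
We have $|p_0|\le2M$ and $|p_j-p_{j-1}|\le\varepsilon_j+\varepsilon_{j-1}$. Markov's inequality, $\sup_I|p'|\le2D^2|I|^{-1}\sup_I|p|$, gives
$$\omega_g\le C2^{-J}+C\sum_{j=0}^J2^{j-J}\varepsilon_j.$$
Now $\varepsilon_j\le M2^{-j\alpha}+M2^{-j\alpha_1}\mathbf 1_{F_j}$. Take $\omega^*=CM\sum_j2^{j-J}2^{-j\alpha_1}\mathbf 1_{F_j}$. The claims follow from the triangle inequality and the bound $\sum_{j=0}^J2^{j-J}2^{-js}\le C2^{-J\min(s,1/2)}$. □

5.2. *Upper bound: Proof of Theorems 1 and 2.* We first bound $\Sigma$ for the family defining $\widehat W_L$. The set $\mathcal N_{I,L}$ is 1-separated and lies in a space of dimension at most $L$. By comparison of volumes, a Euclidean ball of radius $k+1$ contains at most $(2k+3)^L$ of its points. With $a=\tau c_0\le1$, it follows that
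$$\sum_{u\in\mathcal N_{I,L}}\exp\Big\{-a\sum_{i/N\in I}(u_i-\theta_i)^2\Big\}\le\sum_{k\ge0}(2k+3)^Le^{-ak}\le(3L)^L(2/a)^{L+1}=:S_L.$$
The last step uses $(k+1)^L\le L!\binom{k+L}L$.

We have $\log S_L=O(L\log L)$, whereas $\tau L^4=\kappa_0L^2/216$. So there is an integer $L_0\ge\max(D,3M^2)$, depending only on $M,D,\kappa_0$, with $S_{L_0}e^{-\tau L_0^4}\le1/8$. For $L=L_0$,
$$\Sigma\le\sum_{m\ge1}4^{m-1}8^{-m}\le1.$$

Next let $0\le t\le1$. If $p$ is a best approximation to $V$ on $I$, then $p+\varepsilon(V,I)$ lies between $V$ and $V+2\varepsilon(V,I)$, and hence in $[0,3M]$. Multiply it by $t$ and pass to a nearest net point. This shows that every $\mathcal T$ admits $u\in\mathcal N_{\mathcal T,L_0}$ with
$$\|u-t\bar V\|^2\le8\sum_{I\in\mathcal T}\{|I|\varepsilon(V,I)^2+1/N\}.\tag{10}$$
Taking $t=\kappa$ and applying (9) gives $E\|\widehat W_{L_0}-\theta\|^2\le CQ_n$.

Suppose $L_n\ge L_0$. Conditionally on $Y_1$, apply (9) to $\{\widehat W_1,\dots,\widehat W_{L_n}\}$ with $s=2$, $L=L_n$ and zero penalty. Since $\Sigma\le L_n$,
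$$E\|\widehat W-\theta\|^2\le C\{E\|\widehat W_{L_0}-\theta\|^2+\|b\|^2+L_n^2\log L_n/N\}\le CQ_n.$$
For the finitely many remaining $n$, the same bound follows from $0\le\widehat W\le L_n$. Since $\|V-\bar V\|\le\|\omega_V\|$, the first inequality of Theorem 1 is proved.

If $\widehat W\ne0$, let $A$ be the median in (5). The projection of $\bar V$ on the line through $U$ is at least as close to $\bar V$ as $\widehat W/\kappa$ is. Hence
$$\|\widehat V-\bar V\|^2\le\kappa_0^{-2}\|\widehat W-\theta\|^2+(A-\langle U,\bar V\rangle)^2.$$
If $\widehat W=0$, the first term alone is an upper bound. Apply Lemma 4 conditionally on $Y_1,Y_2$, using $\langle b,U\rangle\le\|b\|$. This completes the proof of Theorem 1.

For Theorem 2, Lemma 5(ii) gives
$$\|\omega_f\|_4^4\le C(N^{-\nu_1}+N^{-\nu_2}+N^{-2})$$
and
$$\|\omega_V\|^2\le C(N^{-2\beta}+N^{-(1+2\beta_1-\gamma_V)}+N^{-1})\le C(N^{-\nu_3}+N^{-\nu_4}).$$
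Lemma 5(i) bounds the first term of $Q_n$. The term $(\log n)^3/n$ is negligible because $\nu_3<1$. Finally, any pair of Lipschitz balls is contained in a pair of classes satisfying (6). □

5.3. *Lower bound: Proof of Theorem 3(i) and (ii).* The following lemma verifies membership in the classes.

LEMMA 6. *Assume $M\ge2v+2$. Let $0<h\le1$, let $1\le r\le D$ be an integer, and let $0\le s\le r$. Let $g$ be a $C^{r-1}$ spline of degree $r$ with knots in $h\mathbb Z$, such that*
$$\|g\|_\infty\le v^{-D}h^s,\qquad\|g^{(r)}\|_\infty\le v^{-D}h^{s-r}.$$
*Then $g$ and $1+g$ belong to $\mathcal H(\alpha_1,\alpha,\gamma)$ in either of the following cases:*

(a) $s=\alpha$;

(b) *$s=\alpha_1$, $r\le D-1$, and $g$ vanishes outside $[0,h^{1-\gamma}]$.*

PROOF. On an interval $I$, approximate $g$ by zero if $|I|\ge h$, and by a Taylor polynomial of degree $r-1$ otherwise. This gives $\varepsilon(g,I)\le v^{-D}|I|^s$. Thus $\varepsilon(g,I_{jk})\le2^{-js}$, which proves (a).

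In case (b), $\varepsilon(g,I_{jk})=0$ unless $I_{jk}$ contains a knot in $[0,h^{1-\gamma}]$. If $2^j\le1/h$, the number of such $k$ is at most $2^jh^{1-\gamma}+1\le2\cdot2^{j\gamma}$. If $2^j>1/h$, it is at most $(v+1)(h^{-\gamma}+1)\le M2^{j\gamma}$. □

Let $\varphi_r$ be the cardinal B-spline of degree $r$, supported on $[0,r+1]$, and let $\epsilon>0$ be a small constant. We use Le Cam's inequality in the following form. Suppose two mixtures of models have variance functions $V_0$ and $V_1$, respectively, and their data laws are within total variation $1/2$. Then every estimator has MISE at least $\|V_0-V_1\|^2/8$ at one of the component models.

*The exponents $\nu_3$ and $\nu_4$.* Take $f=0$ and Gaussian errors. Let $(s,r,\gamma)$ be $(\beta,D,1)$ or $(\beta_1,D-1,\gamma_V)$. Put $h=n^{-1/(1+2s)}$ and $m=\lfloor h^{-\gamma}/(r+1)\rfloor$, and consider
$$V_\zeta(x)=1+\epsilon h^s\sum_{k=0}^{m-1}\zeta_k\,\varphi_r\{x/h-k(r+1)\},\qquad\zeta\in\{0,1\}^m.$$
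These functions belong to the variance class by Lemma 6(a) or (b), respectively.

The bumps have disjoint interiors, and each has squared norm of order $\epsilon^2/n$. Changing one $\zeta_k$ affects at most $Cnh$ observations. The resulting Kullback–Leibler divergence is at most $C\epsilon^2nh^{1+2s}=C\epsilon^2$. Assouad's lemma [Tsybakov (2009), Theorem 2.12] gives the lower bound $cm/n$. This has order $n^{-\nu_3}$ or $n^{-\nu_4}$, respectively.

*The exponent $\nu_5$.* Take $f=0$, and compare observations with law $N(0,1)$ to observations with law
$$\Big(1-\frac1{2n}\Big)N(0,1)+\frac1{4n}(\delta_t+\delta_{-t}),\qquad t=n^{1/q}.$$
The second law has variance $1+(n^{2/q}-1)/(2n)\in[1,2]$. Its standardized version has $q$th absolute moment at most $E|Z|^q+1/2\le K$. Both laws thus define admissible models with constant $V$. Their $n$-fold products are within total variation $1/2$, which gives the lower bound $cn^{-\nu_5}$.

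*The exponent $\nu_1$.* We use the moment matching idea of Wang et al. (2008). Let $a>0$, let $\Delta$ be a function with $0\le\Delta\le n^{-2a}$, and choose an integer $k$ with $2ak>1$. Gaussian quadrature provides a bounded random variable $G$ whose first $2k-1$ moments are those of $Z$.

Let $\phi$ be the standard normal density. Expand $\phi(\cdot-\sigma t)$ in $t$, with remainder at most $\|\phi^{(2k)}\|_1|\sigma t|^{2k}/(2k)!$ in $L^1$. Integrating against the laws of $G$ and $Z$ shows that $N(0,1+\sigma^2)$ and the law of $Z+\sigma G$ are within total variation $C\sigma^{2k}$.

Let $f$ interpolate linearly the values $f(0)=0$ and $f(x_i)=\Delta(x_i)^{1/2}G_i$, where the $G_i$ are independent copies of $G$. With Gaussian errors, the two hypotheses
$$(\text{mean }f,\ \text{variance }1)\qquad\text{and}\qquad(\text{mean }0,\ \text{variance }1+\Delta)\tag{11}$$
are within total variation $Cn^{1-2ak}\to0$. They give the lower bound $\|\Delta\|^2/8$.

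We may assume $\alpha<1/4$, since otherwise $\nu_1>\nu_3$. Take $a=\alpha$ and $\Delta=\epsilon n^{-2\alpha}$. Lemma 6(a), with $r=1$ and $h=1/n$, shows that every realization of $f$ is admissible. The lower bound is $cn^{-\nu_1}$.

*The exponent $\nu_2$.* We may assume $\nu_2<1$, so that $\alpha_1<1/4$. Put $\ell=n^{\gamma_f-1}$. Let $0<\gamma'<1$, and let $\beta'\in\{0,\beta_1\}$ satisfy
$$\beta'(1-\gamma_f)\le2\alpha_1.\tag{12}$$
We construct two hypotheses that give the lower bound $cn^{-\nu_2}$. The first has a random mean in $\mathcal H(\alpha_1,\alpha,\gamma_f)$ and constant variance. The second has mean zero and variance in $\mathcal H(\beta',\beta,\gamma')$.

If $\alpha_1>0$, use (11) with $a=\alpha_1$ and
$$\Delta(x)=\epsilon n^{-2\alpha_1}\varphi_{D-1}(x/h),\qquad h=\ell/(2D).$$
For large $n$, the mean $f$ vanishes outside $[0,\ell]$. It is admissible by Lemma 6(b), applied with degree one and knot spacing $1/n$. By (12), $n^{-2\alpha_1}\le\ell^{\beta'}$. Also $Dh\le h^{1-\gamma'}$ for large $n$. Hence Lemma 6(b) gives $1+\Delta\in\mathcal H(\beta',\beta,\gamma')$. Finally, $\|\Delta\|^2\asymp\ell n^{-4\alpha_1}=n^{-\nu_2}$.

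If $\alpha_1=0$, then $\beta'=0$. Take errors uniform on $[-\sqrt3,\sqrt3]$. Under the first hypothesis, let $V=\epsilon^2$. Let $f$ interpolate independent symmetric values $\pm\sqrt3\epsilon$ at the points $x_i\le\ell/2$, and zero at the other grid points. Lemma 6(b) again applies. Under the second hypothesis, let $f=0$ and $V=\epsilon^2(1+3\cdot\mathbf 1_{[0,\ell/2]})$. This function has one jump, so it lies in $\mathcal H(0,\beta,\gamma')$. The data laws coincide, because $z_1\pm\sqrt3$ has the law of $2z_1$. The lower bound is $c\ell=cn^{-\nu_2}$.

*Conclusion.* Suppose $\pi$ is not exceptional. If $\nu(\pi)$ equals one of $\nu_1,\nu_3,\nu_4,\nu_5$, the bound has already been proved. Otherwise (12) holds with $\beta'=\beta_1$, and we take $\gamma'=\gamma_V$. This proves (i). Under (6), only $\nu_1,\nu_3,\nu_5$ are needed, and their constructions do not use the condition on $D$ in (7).

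For (ii), obtain $\pi'$ from $\pi$ by the replacements
$$(\alpha_1,\gamma_f)\mapsto\big((\alpha-\tfrac18)_+,\tfrac12\big),\qquad(\beta_1,\gamma_V)\mapsto\big(0,\tfrac1{1+2\beta}\big).$$
Then $\pi'$ satisfies (6), and $\nu(\pi')=\min(\nu_1,\nu_3,\nu_5)>\nu_2=\nu(\pi)$. Use the last construction with $\beta'=0$ and $\gamma'=1/(1+2\beta)$. Its first hypothesis belongs to the class $\pi$, and its second to the class $\pi'$. □

5.4. *Nonadaptive upper bound: Proof of Theorem 3(iii).* Let $\pi$ be exceptional. Put $\nu'=\min(\nu_1,\nu_3,\nu_4,\nu_5)$ and
$$\mu=N^{-(1-\gamma_f+2\alpha_1)},\qquad r_n^2=\mu^{(1+2\beta_1)/(1+\beta_1)}+N^{-\nu'}\log N.$$
We have $\nu'>\nu_2$ and
$$(1-\gamma_f+2\alpha_1)\frac{1+2\beta_1}{1+\beta_1}-\nu_2=\frac{\beta_1(1-\gamma_f)-2\alpha_1}{1+\beta_1}>0.$$
It therefore suffices to construct an estimator with MISE $O(r_n^2)$. Let
$$\Theta=\{t\bar g:\ 0\le t\le1,\ 0\le g\in\mathcal H(\beta_1,\beta,\gamma_V)\}.$$
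This set contains $0$ and $\theta$.

We first show that
$$\langle b,|d|\rangle\le Cr_n(r_n+\|d\|)\qquad\text{for all }d\in\Theta-\Theta.\tag{13}$$
Note that $1-\gamma_f+2\alpha_1\le\nu_2<1$. By Lemma 5(ii), $b\le b'+b''$ for nonnegative vectors with $\|b'\|\le Cr_n$ and $\|b''\|_1\le C\mu$. Here $b''=2(\omega^*)^2$, with $\omega^*$ the vector associated with $f$.

Choose a dyadic length $h\in[1/N,1]$ with $h\asymp\mu^{1/(1+\beta_1)}$. On each dyadic interval of this length, $d$ is within $2Mh^{\beta_1}$ of the values of a polynomial of degree less than $D$. On an equally spaced grid, the maximum modulus of such a polynomial is at most a constant $C_D$ times its root mean square. This is trivial for grids of bounded size and follows from Markov's inequality for larger ones. Therefore
$$\|d\|_\infty\le C(h^{\beta_1}+h^{-1/2}\|d\|).$$
Both $\mu h^{\beta_1}$ and $\mu^2/h$ are $O(r_n^2)$. Inequality (13) now follows from $\langle b,|d|\rangle\le\|b'\|\|d\|+\|b''\|_1\|d\|_\infty$.

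Put $m=N^{1-\min(\nu_3,\nu_4)}$. By Lemma 5(i) and (10), each element of $\Theta$ is within $C(m/N)^{1/2}$ of a member of some $\mathcal N_{\mathcal T,L_0}$ with $\#\mathcal T\le Cm$. There are at most $\exp(Cm\log N)$ such vectors, since $\#\mathcal N_{I,L_0}\le(1+2L_0\sqrt N)^{L_0}$. Thus $\Theta$ has a $C(m/N)^{1/2}$-net $\mathcal U\subset\Theta$ with $\log\#\mathcal U\le Cm\log N$.

Let $\widetilde W$ minimize $R_1$ over $\mathcal U$. Inequalities (8) and (13) give
$$c_0E\|\widetilde W-\theta\|^2\le Cr_n^2+Cr_nE\|\widetilde W-\theta\|.$$
Hence $E\|\widetilde W-\theta\|^2\le Cr_n^2$.

Put $w=\|\widetilde W\|$. If $w=0$, set $\widetilde V=0$, so that $\|\widetilde V-\bar V\|=\|\widetilde W-\theta\|/\kappa$. Otherwise let $U=\widetilde W/w$, and let $A$ be the median in Lemma 4. Let $A^*$ be the point of $[0,w/\kappa_0]$ nearest to $A$, and set $\widetilde V=A^*U$. With $X=|A^*-w/\kappa|$,
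$$\|\widetilde V-\bar V\|\le X+\|\widetilde W-\theta\|/\kappa_0.$$
Apply Lemma 4 conditionally on $Y_1$, and apply (13) to $d=\widetilde W$. This gives
$$X\le|A-w/\kappa|\le\Xi'+Cr_n^2/w,\qquad\Xi'=\Xi+\|\widetilde W-\theta\|/\kappa_0+Cr_n.$$
Since also $X\le w/\kappa_0$, multiplication by $X$ yields $X^2\le X\Xi'+Cr_n^2$. Thus $X^2\le\Xi'^2+Cr_n^2$. Finally, $E\Xi'^2\le Cr_n^2$ and $\|V-\bar V\|\le Cr_n$, so $E\|\widetilde V-V\|^2\le Cr_n^2$. □
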